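# A Short Proof of the Linear Characterization of the Random Attention and Utility Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev and Aguiar (2022) showed that stochastic choice data are consistent with set-monotone attention and stable preferences exactly when a linear system with coefficients $-1,0,1$ has a nonnegative solution. I give a shorter proof. When set-monotonicity is written for the joint probability of having a given preference and *not* having a given consideration set, stability is the case in which that set is empty. The two assumptions are therefore a single family of linear inequalities. The proof covers incomplete data and recovers every representation.

## 1. Introduction

In the approach of McFadden and Richter (1990), testing random utility means asking whether a linear system has a nonnegative solution. That test presumes that decision makers (DMs) examine every available alternative. The random attention and utility model (RAUM) of Kashaev and Aguiar (2022), henceforth KA, drops this presumption and allows attention and preferences to be correlated. It rests on two assumptions. *Stability* keeps the distribution of preferences fixed across menus. *Set-monotonicity* says that, given a preference, a consideration set does not become more likely when the menu grows. KA's main result, their Theorem 1, is that the model can still be tested with a linear system.

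This note derives that theorem from one inequality. Fix a preference and a set $D$. Among menus that contain $D$, the share of DMs who have that preference and a consideration set *other than* $D$ must weakly increase with the menu. For $D=\emptyset$ this requirement is stability. For the remaining $D$ it is then set-monotonicity.

The nearest earlier argument, and the only other proof I know, is KA's own (their Appendix A.2). Besides the data and adding-up equations, they build three matrices, for feasibility, stability, and set-monotonicity. Here one matrix replaces the three. Feasibility disappears through a choice of indices, and stability disappears through the observation above. KA's proof is already elementary, so the gain is in the number of constructions and not in the tools. I keep their use of joint probabilities as unknowns, their cancellation of the preference marginal, and their slack variables. No earlier result is used as a lemma.

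Set-monotonicity is due to Cattaneo, Ma, Masatlioglu, and Suleymanov (2020), who treat a single preference and extend the attention filters of Masatlioglu, Nakajima, and Ozbay (2012). Wei (2024) uses analogues of both assumptions with variation in decision time in place of variation in menus. Chang, Saito, and Zhu (2026) study alternative formulations for testing random utility.

Section 2 sets up the model. Section 3 states the characterization and, separately, a way to shrink the system. Section 4 concludes. Appendix A contains the proofs.

## 2. Model

The set of alternatives $X$ is finite, and a *menu* is a nonempty subset of it. The analyst observes an arbitrary nonempty collection $\mathcal A$ of menus. A data set is a vector $\rho=(\rho_A)_{A\in\mathcal A}$, where $\rho_A$ is a probability distribution on $A$. Let $U$ be the set of strict linear orders on $X$, or any nonempty subset of them. Write $\max_\succ C$ for the $\succ$-best element of $C$.

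KA describe attention by filters, one for each nonempty $C\subseteq X$. In menu $A$, the filter of $C$ returns $C$ if $C\subseteq A$, and it is required to have probability zero otherwise. I identify each filter with its set and omit these zero coordinates. Thus, in $\pi_A(\succ,C)$ and in sums of such terms, **$C$ always ranges over the nonempty subsets of the menu in the subscript.**

**Definition 1 (RAUM).** A *RAUM rule* is a nonnegative vector $\pi=(\pi_A(\succ,C))_{A,\succ,C}$ such that
$$
\sum_{\succ,\,C}\pi_A(\succ,C)=1\qquad\text{for every menu }A,\text{ observed or not.}\tag{1}
$$
It *represents* $\rho$ if
$$
\sum_{\succ,\,C\,:\ \max_\succ C=a}\pi_A(\succ,C)=\rho_A(a)\qquad\text{for all }a\in A\in\mathcal A.\tag{2}
$$

The preference marginal in menu $A$ is $\pi_A^*(\succ)=\sum_C\pi_A(\succ,C)$. When it is positive, put $\pi_A(C\mid\succ)=\pi_A(\succ,C)/\pi^*_A(\succ)$.

**Assumption 1 (Stability).** All menus have the same preference marginal, denoted $\pi^*$.

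**Assumption 2 (Set-monotonicity).** If $\emptyset\neq D\subseteq A\subseteq B$, then $\pi_A(D\mid\succ)\ge\pi_B(D\mid\succ)$ for every $\succ$ at which both sides are defined.

Orders of probability zero cause no ambiguity. Under stability such an order has probability zero in every menu. If conditional probabilities are wanted for it, it can be assigned full attention ($C=A$), which is set-monotone.

## 3. Characterization by a Single Family of Inequalities

Consider the following condition on a RAUM rule:
$$
\boxed{\ \sum_{C\neq D}\pi_A(\succ,C)\ \le\ \sum_{C\neq D}\pi_B(\succ,C)\ }\tag{3}
$$
for all $\succ\in U$, all menus $A\subsetneq B$, and all $D\subseteq A$, **including $D=\emptyset$.**

To see what the empty set contributes, take $X=\{a,b\}$, $A=\{a\}$, $B=X$, and $D=\emptyset$. Then (3) reads
$$
\pi_{\{a\}}(\succ,\{a\})\le\pi_X(\succ,\{a\})+\pi_X(\succ,\{b\})+\pi_X(\succ,X).
$$
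Summed over preferences, both sides equal one. So none of these inequalities is strict, and the two menus have the same distribution of preferences.

Passing to complements is what lets one family do both jobs. The inequalities $\pi_A(\succ,D)\ge\pi_B(\succ,D)$ used by KA hold for every full-attention rule, however its preferences vary with the menu. They must therefore be accompanied by separate stability equations.

Write (2) as $R\pi=\rho$ and (1) as $O\pi=1_{d_m}$, where $d_m=2^{|X|}-1$. Write (3), right side minus left side, as $N\pi\ge0$, and let $d_r$ be the number of rows of $N$. Set
$$
G=\begin{bmatrix}R&0\\ O&0\\ N&-I\end{bmatrix},
\qquad
g=\begin{bmatrix}\rho\\ 1_{d_m}\\ 0_{d_r}\end{bmatrix}.
$$
The matrix $G$ has a finite number $d$ of columns. It is determined by $X$, $U$, and $\mathcal A$, and does not involve the values of $\rho$.

**Theorem 1 (Kashaev and Aguiar, 2022).** *Every entry of $G$ is $-1$, $0$, or $1$. For any data set $\rho$, these statements are equivalent:*

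*(i) Some set-monotone and stable RAUM rule represents $\rho$.*

*(ii) The system $Gv=g$ has a solution $v\in\mathbb R^d_+$.*

*Moreover, $\pi\mapsto(\pi,N\pi)$ is a bijection from the rules in (i) to the solutions in (ii).*

The last sentence is the property on which KA base their out-of-sample and welfare bounds, so those bounds can be computed from this system too. Although $G$ is assembled differently from KA's matrix, its variables have the same meaning. At any solution, the slack in (3) is zero for $D=\emptyset$. For $D\neq\emptyset$ it equals $\pi_A(\succ,D)-\pi_B(\succ,D)$, which is KA's slack variable.

### A Smaller System for Computation

This subsection is not needed for Theorem 1. Often only the joint distribution of preferences and choices matters:
$$
q_A(\succ,a)=\sum_{C\,:\ \max_\succ C=a}\pi_A(\succ,C).\tag{4}
$$
It determines the preference marginal, the choice probabilities in unobserved menus, and the share of DMs who miss their best alternative. For these purposes consideration sets can be eliminated. The device is the triangular attention rule of Cattaneo et al. (2020), which puts all attention on lower contour sets. I apply it to each preference in turn.

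**Proposition 1.** *For every menu $A$, let $q_A$ be a probability distribution on $U\times A$. Some set-monotone and stable RAUM rule satisfies (4) if and only if every $q_A$ has the same marginal on $U$ as $q_X$, and*
$$
q_A(\succ,a)\ge q_{A\cup\{b\}}(\succ,a)\qquad\text{whenever }a\in A,\ b\notin A,\ b\succ a.\tag{5}
$$

Adding the data equations $\sum_\succ q_A(\succ,a)=\rho_A(a)$ and slack variables for (5) gives another system of the form in Theorem 1(ii). With $n=|X|$, it has $n2^{n-1}$ probabilities and $\binom n2 2^{n-2}$ slack variables per preference. For $n=6$, all $720$ orders, and complete data, this makes $217{,}695$ rows and $311{,}040$ columns. For the same $n$, KA report roughly $1.8$ million rows and $4.4$ million columns.

## 4. Conclusions

Stability is stated as an equality between marginal probabilities, and set-monotonicity as an inequality between conditional ones. Together they are equivalent to the single monotonicity condition (3) on joint probabilities. The linear characterization of RAUM is that condition, with the data and adding-up equations, written with slack variables.

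## References

Cattaneo, M. D., X. Ma, Y. Masatlioglu, and E. Suleymanov (2020). "A Random Attention Model." *Journal of Political Economy* 128(7), 2796–2836.

Chang, H., K. Saito, and M. Zhu (2026). "Alternative Computational Formulations for Testing Discrete-Choice Random Utility Models: Half-Space and Network-Flow Formulations." arXiv:2611.19177.

Kashaev, N., and V. H. Aguiar (2022). "A Random Attention and Utility Model." *Journal of Economic Theory* 204, 105487. Numbering follows arXiv:2105.11268.

Masatlioglu, Y., D. Nakajima, and E. Y. Ozbay (2012). "Revealed Attention." *American Economic Review* 102(5), 2183–2205.

McFadden, D., and M. K. Richter (1990). "Stochastic Rationality and Revealed Stochastic Preference." In *Preferences, Uncertainty, and Optimality*, 161–186. Westview Press.

Wei, D. (2024). "Random Attention Span." arXiv:2405.11578.

## Appendix A. Proofs

### A.1. Proof of Theorem 1

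Let $\pi$ be a RAUM rule. The instances of (3) with $D=\emptyset$ say that $\pi_A^*\le\pi_B^*$ coordinatewise whenever $A\subsetneq B$. Two probability vectors so ordered are equal, and every menu lies in $X$, so these instances are equivalent to stability. Given stability, an instance with $D\neq\emptyset$ reads $0\le0$ if $\pi^*(\succ)=0$. Otherwise, after division by $\pi^*(\succ)$, it reads
$$
1-\pi_A(D\mid\succ)\le1-\pi_B(D\mid\succ),
$$
which is set-monotonicity.

The rules in (i) are therefore exactly the vectors $\pi\ge0$ with $R\pi=\rho$, $O\pi=1_{d_m}$, and $N\pi\ge0$. By the definition of $G$, the solutions in (ii) are exactly the pairs $(\pi,N\pi)$ for these same $\pi$. Finally, no unknown occurs twice in any one instance of (1), (2), or (3), so all entries of $G$ lie in $\{-1,0,1\}$. $\qquad\blacksquare$

### A.2. Proof of Proposition 1

Under (4), $q_A$ and $\pi_A$ have the same marginal on $U$, so the condition on marginals is stability. Since a menu can be enlarged one item at a time, a stable rule is set-monotone if and only if
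$$
\pi_A(\succ,D)\ge\pi_{A\cup\{b\}}(\succ,D)\qquad\text{for all }\succ,\ \emptyset\ne D\subseteq A,\ b\notin A.\tag{6}
$$

*Necessity.* If $b\succ a$, no set with best element $a$ contains $b$. Summing (6) over the sets $D\subseteq A$ with best element $a$ therefore gives (5).

*Sufficiency.* For $a\in A$, let $L_A(\succ,a)=\{a\}\cup\{y\in A:a\succ y\}$, whose best element is $a$. Put $\pi_A(\succ,L_A(\succ,a))=q_A(\succ,a)$ and set all other coordinates to zero. This is a stable RAUM rule satisfying (4). If the right side of (6) is positive, then $D=L_{A\cup\{b\}}(\succ,a)$ for some $a\in D\subseteq A$. Since $b\notin D$, we have $b\succ a$, and hence also $D=L_A(\succ,a)$. So this instance of (6) is an instance of (5). $\qquad\blacksquare$
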